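\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}

\title{On direct-sum cancellation for integral representations of finite groups}
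\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in terms of the kernel group $D(\Z G)$, the finite groups $G$ for which direct-sum cancellation holds for all $\Z G$-lattices. In the main case, that of the dihedral group of order $2n$, cancellation holds if and only if either $n\in\{9,27\}$, or $D(\Z G)=0$ and $n$ is divisible neither by $16$ nor by the square of an odd prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A $\Z G$-lattice is a finitely generated $\Z G$-module that is free over $\Z$. We say that $G$ \emph{has cancellation} if
\[
M\oplus X\cong N\oplus X\quad\Longrightarrow\quad M\cong N
\]
for all $\Z G$-lattices $M,N,X$. This property is also called torsion-free cancellation for $\Z G$. It is equivalent to cancellation for the algebraic tori split by a given Galois extension with group $G$. We write $D(\Z G)$ for the kernel group, that is, the kernel of the map from the locally free class group of $\Z G$ to that of a maximal order. Lastly, $C_n$ is the cyclic group of order $n$ and $D_{2n}$ is the dihedral group of order $2n$.

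The problem of deciding which groups have cancellation was studied by Wiegand \cite{W} and Swan \cite{Sw}. A necessary condition is $D(\Z G)=0$ (cf. \cite[\S1]{Sw}). By Cassou-Nogu\`es \cite{CN}, the abelian groups satisfying it are $C_2\times C_2$ and the cyclic groups whose order is prime or one of $1,4,6,8,9,10,14$. By Endo and Hironaka \cite{EH}, a non-abelian group satisfying it is dihedral, $A_4$, $S_4$ or $A_5$. The dihedral groups therefore carry most of the problem, and many of them pass the test: Endo and Miyata \cite{EM} showed that $D(\Z D_{2n})=0$ for all $n<60$.

The difficulty is that $D(\Z G)$ only concerns the genus of the single lattice $\Z G$, whereas cancellation concerns all lattices, and these can seldom be classified. For instance, Hindman, Klingler and Odenthal \cite{HKO} settled the stronger Krull--Schmidt property for every finite group except $D_{16}$ (see also \cite{HY}). The recent progress in \cite{BHJ,Nic} is on cancellation for projective modules. We prove the following theorem.

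\begin{thmx}\label{A}
Let $n\geq2$ and $G=D_{2n}$.
\begin{itemize}
\item[(i)] Suppose that $n=2^am$ with $a\leq3$ and $m$ odd and squarefree. Then $G$ has cancellation if and only if $D(\Z G)=0$.
\item[(ii)] If $n=9$ or $n=27$, then $G$ has cancellation.
\item[(iii)] For every other $n$, the group $G$ does not have cancellation.
\end{itemize}
\end{thmx}

In particular, for $n<60$ cancellation fails exactly when $n=16,18,25,32,36,45,48,49,50,54$. Theorem \ref{A} leads to an answer for all finite groups.

\begin{thmx}\label{B}
A finite group has cancellation if and only if it is one of the following:
\begin{itemize}
\item[(i)] a cyclic group whose order is prime or one of $1,4,6,8,9,10,14$;
\item[(ii)] $A_4$, $D_{18}$ or $D_{54}$;
\item[(iii)] $D_{2n}$, where $n\geq 2$ is divisible neither by $16$ nor by the square of an odd prime, and $D(\Z D_{2n})=0$.
\end{itemize}
\end{thmx}

The condition $D(\Z D_{2n})=0$ is a question about units of real cyclotomic fields, and it is a finite computation for each $n$. We do not list the integers that satisfy it.

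To our knowledge, no necessary and sufficient criterion covering all finite groups was known. The closest works are \cite{W}, \cite{Sw} (especially \S7) and \cite{HKO}. We claim no priority for the abelian groups, for $A_4,S_4,A_5$, or for the individual counterexamples in Section \ref{fail}; short proofs are included to make the list self-contained. The main contribution is the proof of cancellation in Theorem \ref{A}(i) and (ii), which shows that there are no further counterexamples.

Those two statements include groups of wild representation type, such as $D_{48}$ and $D_{54}$, so we cannot proceed by listing lattices. Instead, we show that a failure of cancellation for $M$ forces the trace ideal of $M$ to be small. By duality, $M$ then admits extra multipliers, and from these we construct automorphisms that rule the failure out.

\vskip 10pt
\noindent\textbf{Notation}
\vskip 5pt
We write $M_p=\Z_p\otimes M$ and $\widehat M=\prod_pM_p$. We write $\eta$ for the even quadratic character of $\Z_2^\times$ of conductor $8$. We fix roots of unity $\zeta_\delta$ of order $\delta$ with $\zeta_8^2=\zeta_4=\sqrt{-1}$ and $\zeta_{\delta\delta'}=\zeta_\delta\zeta_{\delta'}$ for coprime $\delta,\delta'$. We put $K_\delta=\Q(\zeta_\delta+\zeta_\delta^{-1})$, with ring of integers $\cO_\delta$.

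The group $D_{2n}$ is generated by a rotation $g$ and a reflection $s$, and we put $C=\langle g\rangle$. A simple $\Q D_{2n}$-module has \emph{level} $\delta$ if $g$ acts on it with order $\delta$. For $\delta\mid n$ with $\delta>2$ there is one such module, $\rho_\delta=\Q(\zeta_\delta)$, with endomorphism field $K_\delta$. For $\delta\mid n$ with $\delta\le2$ there are two, both of dimension one. Those of level one are denoted by $1$ and $\varepsilon$.

\section{The determinants of automorphisms of lattices}\label{dets}

In this section we assume that $\Q G\cong\prod_iM_{n_i}(K_i)$ with number fields $K_i$. This holds for cyclic and dihedral groups and for $A_4,S_4,A_5$. Let $V_i$ be the simple modules and $\cO_i$ the ring of integers of $K_i$.

An automorphism $u$ of $M_p$ acts on $\Hom_G(V_i,\Q_p\otimes M)$, with determinant $\det_i(u)\in\cO_{i,p}^\times$. This determinant is $1$ if $V_i$ does not occur in $\Q M$. Let $U(M_p)$ be the group of all tuples $\det(u)=(\det_i(u))_i$. We start with a standard consequence of Jacobinski's theory of genera (cf. \cite{J,Sw}).

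\begin{proposition}\label{genus}
Let $M$ be a $\Z G$-lattice. The isomorphism classes of lattices $N$ such that $N\oplus X\cong M\oplus X$ for some lattice $X$ are in bijection with
\[
\prod_i\widehat\cO_i^\times\Big/\Big(\prod_i\cO_i^\times\cdot\prod_pU(M_p)\Big),
\]
where $i$ runs over the constituents of $\Q M$. For $M=\Z G$ this group is $D(\Z G)$.
\end{proposition}

\begin{proof}
By the Krull--Schmidt theorem over $\Z_pG$, any such $N$ is in the genus of $M$. The classes in this genus are the double cosets $\Aut(\Q M)\backslash\Aut(\Q\widehat M)/\Aut(\widehat M)$. By strong approximation for special linear groups, $\det$ identifies them with the finite id\`eles of $\prod K_i$ modulo $\prod K_i^\times\cdot\prod_pU(M_p)$. This identification is compatible with adding $X$.

The group $U(M_p\oplus X_p)$ consists of tuples of units. It contains all of them if $X$ is a direct sum of $\cO_i$-stable lattices, one in each $V_i$. This proves the first claim. The second is the usual id\`elic description of $D(\Z G)$ (cf. \cite[\S49]{CR}).
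\end{proof}

\begin{definition}
An \emph{obstruction} for $M$ is a non-trivial continuous character $\psi=\prod_i\psi_i$ of $\prod_i\widehat\cO_i^\times/\cO_i^\times$ that is trivial on every $U(M_p)$ and has $\psi_i=1$ whenever $V_i$ does not occur in $\Q M$.
\end{definition}

Thus $G$ has cancellation if and only if no lattice has an obstruction, and $D(\Z G)=0$ if and only if $\Z G$ has none. If an obstruction exists, then a power of it is an obstruction of prime order. We call $\psi_i$ \emph{unramified} (resp. \emph{tame}) at $p$ if it is trivial on the units (resp. principal units) at the primes above $p$.

The rest of the section is local. Let $W$ be the ring of integers of a finite unramified extension of $\Q_p$. Put $\Lambda=WG$ and $A=\Lambda[1/p]=\prod_iM_{n_i}(F_i)$, where $i$ now indexes the local factors. Let $e_i$ be the central idempotents and $\tr_i$ the matrix traces. Let $\fo_i$, $\fp_i$ and $\mathfrak d_i$ be the valuation ring, maximal ideal and different of $F_i$, and put
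\[
\fc_i=(|G|/n_i)\,\mathfrak d_i^{-1}.
\]
For a $\Lambda$-lattice $M$ we define $U(M)\subseteq\prod\fo_i^\times$ as before. A character $\psi=\prod\psi_i$ of $\prod\fo_i^\times$ is \emph{$M$-null} if it is trivial on $U(M)$ and $\psi_i=1$ whenever $e_iM=0$. We write $J_M(N)$ for the ideal of $\End(N)$ spanned by the composites $N\to M\to N$.

\begin{lemma}\label{transfer}
We have $U(M^k)=U(M)$ for $k\geq1$. If $x\in J_M(N)$ and $1+x\in\Aut(N)$, then $\det(1+x)\in U(M)$.
\end{lemma}

\begin{proof}
The ring $E=\End(M)$ is semilocal, so $\mathrm{GL}_k(E)$ is generated by $\mathrm{GL}_1(E)$ and elementary matrices. This gives the first claim. Now write $x=\beta\alpha$ with $\alpha:N\to M^k$ and $\beta:M^k\to N$. Then $1+\alpha\beta$ is an automorphism of $M^k$ with the same determinants as $1+\beta\alpha$.
\end{proof}

Let $\tau_M=J_M(\Lambda)\subseteq\Lambda$ be the trace ideal of $M$, and let $\Lambda_M=\{a\in A:aM\subseteq M\}$ be its ring of multipliers. For $a,b\in A$, the coefficient of $1$ in $ab$ is
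\[
\langle a,b\rangle=\sum_i\frac{n_i}{|G|}\,\mathrm{Tr}_{F_i/W[1/p]}\tr_i(ab).
\]

\begin{lemma}\label{dual}
We have $\Lambda_M=\{a:\langle a,\tau_M\rangle\subseteq W\}$ and $\tau_M=\{a:\langle a,\Lambda_M\rangle\subseteq W\}$.
\end{lemma}

\begin{proof}
The homomorphisms $M\to\Lambda$ are the maps $v\mapsto\sum_{x\in G}f(x^{-1}v)x$ with $f\in\Hom_W(M,W)$. Pairing this element with $a$ gives $f(av)$. This proves the first equality, and the second follows by duality.
\end{proof}

\begin{lemma}\label{cond}
Let $M$ be a $\Lambda$-lattice.
\begin{itemize}
\item[(i)] If $e_iM\neq0$, then $\fc_i\Gamma\subseteq\tau_M$ for some maximal order $\Gamma$ of $e_iA$, and $\fo_i^\times\cap(1+\fc_i)\subseteq U(M)$.
\item[(ii)] If $M$ has no non-zero projective summand, then $\tau_M\subseteq\rad\Lambda$, and $\fc_i\fp_i^{-1}e_i\subseteq\Lambda_M$ for all $i$.
\item[(iii)] Suppose that $e_iM\neq0$ and $e_i\Lambda$ is hereditary. If $\mathfrak ae_i\subseteq\Lambda_M$ for an ideal $\mathfrak a$ of $\fo_i$, then $\fo_i^\times\cap(1+\mathfrak a)\subseteq U(M)$.
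\item[(iv)] If $M$ is projective and $e\in A$ is a central idempotent, then $\Aut(M)\to\Aut(eM)$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), choose $\Gamma$ containing the order $e_i\Lambda_M$. Lemma \ref{dual} gives $\fc_i\Gamma\subseteq\tau_M$. Now apply Lemma \ref{transfer} to multiples of a rank one idempotent of $\Gamma$.

If $\tau_M\not\subseteq\rad\Lambda$, then $\tau_M$ contains a primitive idempotent $f$. Then $\Lambda f$ is a quotient of some $M^k$, hence a summand of $M$. So in (ii) we have $\tau_M\subseteq\rad\Lambda$ and $\tr_i(\tau_M)\subseteq\fp_i$, and Lemma \ref{dual} applies.

In (iii), the lattice $e_iM$ has a projector $\theta$ onto an irreducible summand. For $a\in\mathfrak a$, the map $1+a\theta e_i$ preserves $M$ and has $i$-th determinant $1+a$.

In (iv), the map $\End(M)\to\End(eM)$ is a surjection of semilocal rings, so it is surjective on units.
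\end{proof}

\begin{remark}
Part (i) is a form of Jacobinski's conductor formula, and part (ii) is a form of the rejection lemma for Gorenstein orders (cf. \cite[\S\S27, 37]{CR}). For a $p$-group and the trivial character, (ii) amounts to the criterion for free summands in \cite[Prop. 2.1]{Burns} and \cite[Prop. 2.2]{KL}.

The order $e_i\Lambda$ is hereditary if $n_i=1$, since it is then $\fo_i$. It is also hereditary if $G$ is dihedral and $p$ is odd, since for $n_i=2$ it is the twisted group ring of a tame quadratic extension (cf. \cite[\S28]{CR}). We use (iii) only in these cases.
\end{remark}

We also record an identity, which is checked directly. If the four character values of $x\in\Z_2[C_2\times C_2]$ are even and congruent modulo $4$, then
\begin{equation}\label{eta}
\prod_\chi\eta(1+\chi(x))=(-1)^{x(1)},
\end{equation}
where $x(1)=\frac14\sum_\chi\chi(x)$ is the coefficient of $1$ in $x$.

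\section{The groups for which cancellation fails}\label{fail}

All our dihedral examples come from one ideal. Let $H=\langle h\rangle$ be cyclic of order $q^2$, where $q$ is $9$ or an odd prime, or else let $H$ have order $8$ and put $q=2$. Set $t=h-1$, and let $I$ be the ideal $(q,t)$ of $\Z H/(\sum_{x\in H}x)$.

\begin{lemma}\label{ideal}
The module $I/I^2$ is free over $\Z/q$ with basis $q,t$. Let $R$ be a commutative ring that is torsion-free over $\Z$. Every $RH$-endomorphism $\alpha$ of $R\otimes I$ acts on $R\otimes I/I^2$ by $q\mapsto aq$, $t\mapsto at+bq$ for some $a,b\in R/q$.
\end{lemma}

\begin{proof}
The ambient ring is $\Z[t]/(f)$ with $f=\sum_{k\geq1}\binom{|H|}{k}t^{k-1}$. Modulo $(q,t)^3$, we have $f\equiv q^2$ if $q$ is odd and $f\equiv0$ if $q=2$. This gives the first claim. It also shows that $qt,t^2$ form a basis of $I^2/(I^3,q^2)$ over $\Z/q$. The second claim follows by comparing coefficients in $t\alpha(q)=q\alpha(t)$.
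\end{proof}

If $q$ is odd, then $D_{2q^2}$ acts on $I$, with $s$ inverting $h$. On $I/I^2$ the element $s$ fixes $q$ and negates $t$, so $I/I^2\cong(\Z/q)[D_{2q^2}/H]$. In this case let $L$ be the fibre product of $I$ and $\Z[D_{2q^2}/H]$ over $I/I^2$. If $q=2$, let $L$ be the $\Z H$-lattice which is the fibre product of $I$ and the trivial lattice $\Z^2$ over $I/I^2$.

In both cases the two factors have no common rational $H$-constituent. So an $H$-endomorphism of $L$ induces endomorphisms of both factors, and these agree on $I/I^2$.

\begin{proposition}\label{negative}
Cancellation fails for $S_4$ and $A_5$. It fails for $D_{2n}$ when $n$ is $16$, $18$, $81$, $r^2$ or $9r$, with $r\geq5$ prime.
\end{proposition}

\begin{proof}
In each case we give a lattice $M$ and an obstruction. The components of $\psi$ that are not mentioned are trivial.

\emph{The case $n=q^2$ with $q=9$ or $q=r$.} Take $M=L$. Lemma \ref{ideal} gives $\det_1\equiv\det_\varepsilon\pmod q$. There is a non-trivial even character $\lambda$ modulo $q$, and we take $(\psi_1,\psi_\varepsilon)=(\lambda,\lambda^{-1})$.

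\emph{The case $n=18$.} Here $G=D_{18}\times C_2$. Take $q=3$ and $M=L\otimes\Z C_2$. At $3$, the determinants at the four linear characters are congruent in pairs, so their product is $1$ modulo $3$. At $2$, they are the character values of a unit of $\Z_2[C_2\times C_2]$. These are odd and their sum is divisible by $4$, so their product is $1$ modulo $4$. We put the even quadratic character of conductor $12$ at all four linear characters.

\emph{The case $n=9r$.} Take $q=3$ and $M=L\otimes\Z C_r$, where $s$ inverts $C_r$. Let $\fr$ be the prime of $K_r$ above $r$. Using Legendre symbols, put
\[
\psi_1(x)=\psi_\varepsilon(x)=\Big(\frac xr\Big)\Big(\frac x3\Big)^{(r-1)/2},\qquad
\psi_{\rho_r}(x)=\Big(\frac{x\bmod\fr}{r}\Big)\Big(\frac{\Nm_{K_r/\Q}\,x}{3}\Big).
\]
The first character is even. The second is trivial on global units, because $\Nm_{K_r/\Q}\,x\equiv x^{(r-1)/2}\pmod\fr$.

At $r$, these three constituents occur only in the summand $\Z_rD_{2r}$ of $M_r$. There $\det_{\rho_r}\equiv\det_1\det_\varepsilon\pmod\fr$, so $\psi$ is trivial on $U(M_r)$.

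At $3$, we have $M_3=L_3\oplus(L\otimes\Z[\zeta_r])_3$. Lemma \ref{ideal} gives $\det_1\equiv\det_\varepsilon$ and $\det_{\rho_r}\equiv a^2$ modulo $3$, with $a\in\Z[\zeta_r]/3$. Since the automorphism commutes with $s$, we have $a\in\cO_r/3$. Hence $\psi$ is trivial on $U(M_3)$.

\emph{The case $n=16$.} Take $H=\langle g^2\rangle$, $q=2$ and $M=\Ind_H^GL$. Inversion of $H$ acts trivially on $I/I^2$. So each conjugate of $L$ is isomorphic to $L$ by a map that is the identity on $\Z^2$. By Lemma \ref{ideal}, an automorphism of $M_2$ therefore acts on the quotient $\Z_2[G/H]^2$ by a matrix that is, modulo $2$, triangular with equal diagonal entries. Every unit of $\F_2[G/H]$ has square $1$, so the determinant of this matrix lies in $1+2\Z_2[G/H]$. By \eqref{eta}, we can put $\eta$ at all four linear characters.

\emph{The group $A_5$.} The endomorphisms of the permutation lattice $\Z^5$ are $a+bT$, where $T$ is the all-ones matrix. Their determinants are $a+5b$ and $a$. We put $(\frac{\cdot}{5})$ at both constituents.

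\emph{The group $S_4$.} Take $M=\Z^4\otimes\Z[S_4/A_4]$. The endomorphisms of $M_2$ are $a+bT$ with $a,b\in\Z_2[S_4/A_4]$. Writing $a_\pm,b_\pm$ for the character values, the four determinants are $a_\pm$ and $a_\pm+4b_\pm$. Since $b_+\equiv b_-\pmod2$, their product is $1$ modulo $8$ for an automorphism. We put $\eta$ at all four constituents.
\end{proof}

\section{The $2$-adic lattices over $C_8$ and $D_{16}$}\label{two}

In this section $p=2$. We will obtain elements of $J_M(N)$ from subgroups. Let $H$ be a subgroup of $G$ and $M_0$ a direct summand of $M|_H$, with inclusion $\iota$ and projection $\pi$. For $N=\Ind_H^GM_0$, Frobenius reciprocity gives maps $N\to M\to N$ with composite
\begin{equation}\label{composite}
1\otimes v\longmapsto\sum_{x\in G/H}x\otimes\pi(x^{-1}\iota v).
\end{equation}
The term with $x=1$ is $1\otimes v$. We apply this with $H=C_4$, where the lattices are well known.

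\begin{lemma}\label{C4}
An indecomposable $WC_4$-lattice contains each simple $W[1/2]C_4$-module at most once. It is isomorphic to its conjugate under inversion of $C_4$.
\end{lemma}

\begin{proof}
This is clear for the free lattice. Let $M$ be any other indecomposable lattice and $\Gamma$ the maximal order. By Lemma \ref{cond}(ii), we have $(\rad\Gamma)M\subseteq M$. So $M$ is given by a subspace of $\Gamma M/(\rad\Gamma)M=Y_1\oplus Y_2\oplus Y_3$, that is, by a representation of a quiver of Dynkin type $\mathsf D_4$. Decompositions of this representation lift to $M$, so it is indecomposable. Gabriel's theorem \cite{G} gives $\dim Y_j\leq1$. The last claim holds because inversion acts trivially on $\Gamma/\rad\Gamma$.
\end{proof}

\subsection{The cyclic group of order $8$}

Let $\Lambda=W\langle\gamma\rangle$ with $\gamma$ of order $8$. For $0\leq j\leq3$, the $j$-th component is $\fo_j=W[\zeta_{2^j}]$, with $\gamma\mapsto\zeta_{2^j}$. We have $(\fc_0,\fc_1,\fc_2,\fc_3)=(\fp_0^3,\fp_1^3,\fp_2^4,\fp_3^4)$.

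\begin{proposition}\label{C8}
Let $M$ be a $\Lambda$-lattice and $\psi$ an $M$-null character with $\psi^2=1$. Put $\kappa=\psi_2\cdot(\psi_0\circ\Nm_{\fo_2/W})$.
\begin{itemize}
\item[(i)] The character $\kappa$ is trivial on $1+2\fo_2$.
\item[(ii)] If $\kappa=1$ or $\psi_3=1$, then $\psi$ is trivial on $\Lambda^\times$.
\end{itemize}
\end{proposition}

\begin{proof}
For $j=2,3$, every element of $1+\fp_j^2$ is a square modulo $\fp_j^3$. So a quadratic character that is trivial on $1+\fp_j^3$ is trivial on $1+\fp_j^2$.

Suppose first that $M$ has a non-zero free summand. Then (ii) is clear. By Lemma \ref{cond}(i), $\kappa$ is trivial on $1+\fp_2^4$. For $a\in W$, the unit $1+a(1+\gamma)(1+\gamma^4)$ has components $(1+4a,\,1,\,u,\,1)$ with $u=1+2a(1+\zeta_4)$. Since $\Nm u\equiv1+4a\pmod8$, we get $\kappa(u)=1$. Hence $\kappa$ is trivial on $1+\fp_2^3$, and (i) follows.

From now on $M$ has no non-zero free summand. By Lemma \ref{cond}(ii) and (iii), each $\psi_j$ is trivial on $1+\fp_j^2$. This gives (i). Put $\fr=\prod\fp_j$, $t=\gamma-1$ and $\fm=(2,t)\subset\Lambda$. Then $\beta(x)=\psi(1+x)$ is an additive character of $\fr/\fr^2$. It is trivial on $\tau_M\subseteq\fm$ by Lemma \ref{transfer}. For (ii), it suffices to show that $\beta$ is trivial on $2W$ and on $tW$.

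\vskip 5pt
\emph{Step 1: $\beta$ is trivial on $2W$.} Call $j\in\{0,1\}$ \emph{idle} if $e_j\tau_M\subseteq4We_j$. For an idle $j$, Lemma \ref{dual} gives $2e_j\in\Lambda_M$, so $\psi_j=1$ by Lemma \ref{cond}(iii).

The claim is clear if $2\in\tau_M+\fm^2$. If $\tau_M\subseteq\fm^2$, then both indices are idle, and the claim holds because $2\in\fp_j^2$ for $j=2,3$.

In the remaining case, $\tau_M+\fm^2=Wx+\fm^2$ for some $x\in\tau_M$ with $x\equiv t$ modulo $(2,\fm^2)$. The component $x_j$ is a uniformizer unless $j$ is idle. Define $y\in A$ by $y_j=0$ for idle $j$ and $y_j=2/x_j$ otherwise. Then
\[
yx=2-\sum_{j\text{ idle}}2e_j\in\Lambda_M,\qquad
y\fm^2\subseteq\fp_0^2\times\fp_1^2\times\fp_2^3\times\fp_3^3\subseteq\Lambda_M .
\]
Hence $y\tau_M\subseteq\Lambda_M$. Let $N$ be the projection of $\Lambda_M$ to the components that occur in $M$. It is an order acting on $M$. For every $f:M\to\Lambda$, the map $yf$ takes values in $N$, so $y\tau_M\subseteq J_M(N)$. Lemma \ref{transfer} now gives $\beta(2a)=\beta(ayx)=1$ for all $a\in W$.

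\vskip 5pt
\emph{Step 2: restriction to $H=\langle\gamma^2\rangle$.} The primitive idempotents of $W[1/2]H$ are $e_0+e_1$, $e_2$ and $e_3$. Let $M_0$ be an indecomposable summand of $M|_H$, and let $e$ be the sum of those idempotents that do not kill $M_0$. We claim that $\beta(Wte)=1$.

By Lemma \ref{C4}, $E=\End(M_0)$ is a local order in $eW[1/2]H$. The endomorphism ring of $N=\Ind M_0$ is the local ring $E\oplus E\gamma$. By \eqref{composite}, $J_M(N)$ contains an element
\[
x=e+\varphi\gamma=(e+\varphi)\gamma-te,\qquad\varphi\in E.
\]
If $x$ is a unit, then $te\in J_M(N)$ and the claim follows. Otherwise $e+\varphi\in\rad E$. The components of $e+\varphi$ at $j=0,1$ are then equal, and those at $j=2,3$ lie in $\fp_j^2$. So $x\equiv-te$ modulo $2W+\fr^2$, and the claim follows from Step 1 and Lemma \ref{transfer}.

\vskip 5pt
\emph{Step 3: conclusion.} For $j=1,2,3$, put $\beta_j(a)=\beta(ate_j)$. Since $te_0=0$, we must show that $\beta_1\beta_2\beta_3=1$. Suppose not. If $\beta_j\neq1$, then the $j$-th component occurs in some $M_0$, so by Step 2 we have $\beta_j=\beta_k$ for some $k\neq j$. This forces $\beta_1=\beta_2=\beta_3\neq1$. In particular $\psi_3\neq1$. By Step 1 we have $\psi_0(1+2a)=\beta_1(a)$, and so
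\[
\kappa(1+a(\zeta_4-1))=\beta_2(a)\,\psi_0(1-2a+2a^2)=\beta_1(a^2).
\]
Thus $\kappa\neq1$ as well, contrary to the hypothesis of (ii).
\end{proof}

\subsection{The dihedral group of order $16$}

\begin{proposition}\label{D16}
Let $M$ be a $\Z_2D_{16}$-lattice and $\psi$ an $M$-null character whose components are trivial on the global units of the corresponding fields $\Q$ and $\Q(\sqrt2)$. Then $\psi=1$.
\end{proposition}

\begin{proof}
The local unit groups are pro-$2$, so we may suppose for a contradiction that $\psi$ has order $2$. At $\rho_8$ we have $\fc=(2\sqrt2)$, and $1+\sqrt2$ generates the units modulo this ideal. So $\psi_{\rho_8}=1$. Every other component is $1$ or $\eta$.

\vskip 5pt
\emph{Step 1: the component at $\rho=\rho_4$ is trivial.} Suppose that $\psi_\rho=\eta$, and put $O=e_\rho\Lambda=\Z_2[\zeta_4]\oplus\Z_2[\zeta_4]s$. Let $x\in\tau_M$ with $e_\rho x=a+bs$. The element $(1-g^2)x$ vanishes at the linear characters, so
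\[
1=\psi(\det(1+(1-g^2)x))=\eta\big(\Nm(1+2a)-4\Nm b\big)=(-1)^{\operatorname{Im}a+\operatorname{Re}b+\operatorname{Im}b}.
\]
The exponent is a linear form on $O/2O\cong\F_2[C_2\times C_2]$. It is non-zero on $(1+\zeta_4)(1+s)$, which lies in every non-zero ideal. Hence $e_\rho\tau_M\subseteq2O$, and Lemma \ref{dual} gives $2e_\rho\in\Lambda_M$.

Now regard $X=e_\rho M$ as a $\Z_2D_8$-lattice. By Lemma \ref{cond}(i), there are a rank one idempotent $\theta\in e_\rho A$, maps $f_k:X\to\Z_2D_8$ and vectors $v_k\in X$ with $\sum f_k(v_k)=4\theta$. Each $f_k$ takes values in $\Z_2D_8\cap e_\rho A=2O$. Compose the map $O\to M$, $1\mapsto2v_k$, with $\frac12f_ke_\rho:M\to O$, and sum over $k$. This shows that $4\theta\in J_M(O)$. Lemma \ref{transfer} gives $\eta(5)=1$, which is false.

\vskip 5pt
\emph{Step 2: the linear characters.} Let $\Sigma\neq\emptyset$ be the set of linear characters $\chi$ with $\psi_\chi=\eta$. Put $H=\langle g^2\rangle$ and $\bar\Lambda=\Z_2[G/H]$, and regard $\psi$ as a character of $\bar\Lambda^\times$. For distinct linear characters $\chi,\chi'$, there is $y_{\chi,\chi'}\in\bar\Lambda$ with value $2$ at $\chi,\chi'$ and value $0$ at the other two.

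Suppose that $\chi\in\Sigma$ and $\chi'\notin\Sigma$. Multiplying $\tau_M$ by a lift of $y_{\chi,\chi'}$, we get $\eta(1+2\chi(x))=1$ for all $x\in\tau_M$. So $\chi(\tau_M)\subseteq4\Z_2$, and $4e_\chi\in\Lambda_M$. By Lemma \ref{cond}(iii), this again gives $\eta(5)=1$. Hence $\Sigma$ contains all four characters.

Choose an indecomposable summand $M_0$ of $M|_H$ in which the trivial character occurs, and put $N=\Ind_H^GM_0$. By Lemma \ref{C4}, the linear part of $N$ is free of rank one over $\bar\Lambda$. Moreover $M_0$ is $G$-stable, so $\End(N)\to\bar\Lambda$ is surjective. The ring $\End(N)$ is local by Green's indecomposability theorem.

Let $J$ be the image of $J_M(N)$ in $\bar\Lambda$. It is an ideal, and $\psi(1+x)=1$ for all non-units $x\in J$. So $J$ does not contain the sum of the elements of $G/H$, whose values are $(4,0,0,0)$. Thus $J$ is proper, and the values of any $x\in J$ are even. They are congruent modulo $4$, because $\psi(1+y_{\chi,\chi'}x)=1$. By \eqref{eta}, $x(1)$ is even. But the image $x\in J$ of \eqref{composite} has $x(1)=1$. This is a contradiction.
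\end{proof}

\section{The groups for which cancellation holds}

\subsection{The dihedral groups with $n=2^am$}

In this subsection $G=D_{2n}$ and $n=2^am$, with $a\leq3$ and $m$ odd and squarefree. By Lemma \ref{cond}(i), an obstruction is unramified outside $2m$.

\begin{lemma}\label{odd}
Let $\psi$ be an obstruction for $M$, and let $p\mid m$. Then every component of $\psi$ is tame at $p$. If $\delta\mid n/p$ and $\psi_{\rho_{\delta p}}=1$, then the components of level $\delta$ are unramified at $p$.
\end{lemma}

\begin{proof}
All the fields involved are tamely ramified at $p$, and $p$ exactly divides $|G|$. So $\fc_i=\fp_i$ for every local component, which proves the first claim.

Let $N$ be an indecomposable summand of $M_p$ in which a local component $i$ of level $\delta$ occurs. If $N$ is not projective, then $\fo_i^\times\subseteq U(N)$ by Lemma \ref{cond}(ii) and (iii). Suppose that $N$ is projective. It involves only the levels $\delta$ and $\delta p$. By Lemma \ref{cond}(iv), $\psi$ is trivial on $U(eN)$, where $e$ is the idempotent of level $\delta$. Now $eN$ is a lattice for a group of order prime to $p$, so $\fo_i^\times\subseteq U(eN)$ by Lemma \ref{cond}(i).
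\end{proof}

For $d\mid m$, let $B_d'=(\Z_2\otimes\Z[\zeta_d])\langle\gamma\rangle$ be the group ring of a cyclic group $\langle\gamma\rangle$ of order $2^a$. Let $B_d$ be its subring fixed by the involution that inverts $\zeta_d$ and $\gamma$. For $x\in B_d$ and $0\leq j\leq a$, write $x_j\in\Z_2\otimes\cO_{2^jd}$ for the image of $x$ under $\gamma\mapsto\zeta_{2^j}$. The next lemma is the only place where the kernel group enters.

\begin{lemma}\label{mobius}
Assume that $D(\Z G)=0$, and let $1<d\mid m$. For $0\leq j\leq a$, let $\varphi_j$ be a character of $\widehat\cO_{2^jd}^\times/\cO_{2^jd}^\times$ that is unramified outside $2d$ and tame at the primes dividing $d$. If $\prod_j\varphi_j(x_j)=1$ for all $x\in B_d^\times$, then every $\varphi_j$ is trivial.
\end{lemma}

\begin{proof}
For $b\mid d$, let $\varphi_{j,b}$ be the restriction of $\varphi_j^{\mu(d/b)}$ to $\widehat\cO_{2^jb}^\times$, where $\mu$ is the M\"obius function. Define $\psi'$ by placing $\varphi_{j,b}$ at every simple module of level $2^jb$, and the trivial character elsewhere. Its components are trivial on global units.

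Let $u+vs$ be a unit of $\Z_pG$, with $u,v\in\Z_pC$. Put $\nu=u\bar u-v\bar v$, where the bar inverts $C$. The image $\nu(\zeta_\delta)$ of $\nu$ under $g\mapsto\zeta_\delta$ is the product of the determinants of level $\delta$. Hence
\[
\psi'(\det(u+vs))=\prod_{b\mid d}\prod_{j}\varphi_j\big(\nu(\zeta_{2^jb})\big)^{\mu(d/b)}.
\]
If $p\nmid2d$, every factor is $1$. If $p\mid d$, the factors for $b$ and $bp$ cancel, because $\varphi_j$ is tame and $\zeta_p\equiv1$ modulo the primes above $p$. If $p=2$, the inner product is $1$ for each $b$, because $\nu(\zeta_b\gamma)\in B_d^\times$.

Since $\Z G$ has no obstruction, $\psi'=1$. Taking $b=d$ gives the claim.
\end{proof}

\begin{proposition}\label{positive}
If $D(\Z G)=0$, then $G$ has cancellation.
\end{proposition}

\begin{proof}
Let $\psi$ be an obstruction for $M$ of prime order $\ell$.

Suppose first that $\psi$ is trivial at every level that is not a power of $2$. By Lemma \ref{odd}, it is then unramified outside $2$. The summand of $M_2$ fixed by the subgroup of order $m$ of $C$ is a lattice for a quotient of $D_{16}$. So Proposition \ref{D16} gives $\psi=1$, a contradiction.

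Hence there is a largest divisor $d>1$ of $m$ such that some $\varphi_j=\psi_{\rho_{2^jd}}$ is non-trivial. By Lemma \ref{odd}, all the $\varphi_j$ are unramified outside $2d$ and tame at the primes dividing $d$.

\vskip 5pt
\emph{The case of odd $\ell$.} If $a=0$, then $\varphi_0$ is unramified at $2$ by Lemma \ref{cond}(i), contrary to Lemma \ref{mobius}. Let $a\geq1$. Since $K_d=K_{2d}$, we may regard a non-trivial $\varphi_j$ as a character $\varphi$ of $\widehat\cO^\times_{2^kd}$ for some $k\geq1$. It has odd order, so it is tame at $2$. For $x\in B_d^\times$, the elements $x_0$ and $x_k$ are congruent modulo the primes above $2$. Hence the family with $\varphi$ in position $k$, the restriction of $\varphi^{-1}$ in position $0$, and $1$ elsewhere contradicts Lemma \ref{mobius}.

\vskip 5pt
\emph{The case $\ell=2$.} Let $X$ be the direct summand of $M_2$ formed by the levels $2^jd$, $0\le j\le a$. Its restriction to $C$ is a $B_d'$-lattice. Since $\Q(\zeta_d)/K_d$ is unramified at $2$, there is $u\in\Z_2\otimes\Z[\zeta_d]$ with $u+\bar u=1$. So $X$ is projective relative to $C$, and the unit $u-\bar u$ gives an isomorphism $X\cong X\otimes\varepsilon$. It follows that $\Ind_C^GX\cong X^2$.

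Inducing a $C$-automorphism of $X$ replaces its determinants by their norms from $\Q(\zeta_{2^jd})$ to $K_{2^jd}$. Let $\varphi_j'$ be the composite of $\varphi_j$ with this norm, at the primes above $2$. By Lemma \ref{transfer}, $\prod\varphi'_j$ is $X|_C$-null. The ring $B_d'$ is a product of quotients of rings $WC_8$, so Proposition \ref{C8} applies to each factor. If $a\leq2$, its part (ii) shows that $\prod\varphi'_j$ is trivial on $B_d'^\times$.

Suppose that $a=3$, and consider the global character
\[
\kappa=\varphi_2\cdot(\varphi_0\circ\Nm_{K_{4d}/K_d})
\]
of $\widehat\cO_{4d}^\times/\cO_{4d}^\times$. It satisfies $\kappa^2=1$, so it is tame at odd primes, and it is unramified outside $2d$. The extension $\Q(\zeta_{4d})/K_{4d}$ is unramified at $2$, so its norm is surjective on the local units congruent to $1$ modulo $2$. By Proposition \ref{C8}(i), $\kappa$ is therefore trivial on $1+2(\Z_2\otimes\cO_{4d})$.

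Let $\sigma$ be the automorphism that squares $\zeta_d$ and fixes $\zeta_4$. For $x\in B_d$, viewed as a polynomial in $\gamma$, we have
\[
\Nm_{K_{8d}/K_{4d}}(x_3)=x(\zeta_8)\,x(-\zeta_8)\equiv x(\zeta_8)^2\equiv\sigma(x_2)\pmod2.
\]
Hence Lemma \ref{mobius} applies to the family $(1,\,1,\,\kappa\circ\sigma,\,\kappa\circ\Nm_{K_{8d}/K_{4d}})$, and gives $\kappa=1$. By Proposition \ref{C8}(ii), $\prod\varphi'_j$ is trivial on $B_d'^\times$ in this case too.

Finally, $B_d'$ is a quadratic \'etale algebra over $B_d$, so the norm $B_d'^\times\to B_d^\times$ is surjective. Thus $\prod\varphi_j$ is trivial on $B_d^\times$. By Lemma \ref{mobius}, this contradicts the choice of $d$.
\end{proof}

\subsection{The dihedral group of order $54$}

We first treat lattices with only two rational constituents. We write $\Phi_k$ for the $k$-th cyclotomic polynomial.

\begin{lemma}\label{branches}
Let $R=\Z_3[g]/(\Phi_9\Phi_{27})$. Let $\pi:N\to V$ be a surjection from an $R$-lattice to a non-zero $\F_3$-vector space with trivial action. Then some endomorphism of $N$ induces an endomorphism of $V$ with non-zero trace.
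\end{lemma}

\begin{proof}
Put $t=g-1$, $O=\Z_3[\zeta_9]$ and $O'=\Z_3[\zeta_{27}]$. For $1\leq j\leq6$, let $R_j$ be the fibre product of $O$ and $O'$ over $\F_3[t]/(t^j)$. Then $R=R_6$, and $R_j$ is generated over $R$ by $1$ and $v_j=(t^j,0)$. Any $R$-lattice is a fibre product of a free $O$-module and a free $O'$-module over an $\F_3[t]/(t^6)$-module. By elementary divisors, it is a direct sum of copies of $O$, $O'$ and the $R_j$.

Let $Z,Z'\subseteq V$ consist of the elements $\pi f(1)$ with $f\in\Hom(O,N)$ and $f\in\Hom(O',N)$ respectively. Put
\[
L_j=\{(\pi f(1),\pi f(v_j)):f\in\Hom(R_j,N)\}\subseteq V\oplus V.
\]
An endomorphism of $V$ that preserves $Z$, $Z'$ and all the $L_j$ lifts to $N$, one summand at a time.

Let $P_j$ and $Q_j$ be the first and second projections of $L_j$. Put $P_j^0=\{x:(x,0)\in L_j\}$ and $Q_j^0=\{y:(0,y)\in L_j\}$. Then $L_j$ induces an isomorphism $P_j/P_j^0\cong Q_j/Q_j^0$.

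The inclusion $R_{j+1}\to R_j$ shows that $P_j\subseteq P_{j+1}^0$. The map $t:R_j\to R_{j+1}$ shows that $Q_{j+1}\subseteq Q_j^0$. The projections from $R_1$ to $O$ and $O'$ show that $Z+Z'\subseteq P_1^0$. The maps $O\to R_1$, $1\mapsto v_1$, and $O'\to R_1$, $1\mapsto v_1-t$, show that $Q_1\subseteq Z\cap Z'$. So we have a chain
\[
Q_6^0\subseteq Q_6\subseteq\dots\subseteq Q_1^0\subseteq Q_1\subseteq Z\cap Z'\subseteq Z+Z'\subseteq P_1^0\subseteq P_1\subseteq\dots\subseteq P_6^0\subseteq P_6 .
\]
Choose a basis of $V$ adapted to this chain and to $Z$ and $Z'$. We can do so in such a way that $L_j$ matches the basis vectors of $P_j/P_j^0$ with those of $Q_j/Q_j^0$. Each basis vector then has at most one partner. The coordinate projection onto one basis vector, together with its partner if there is one, preserves $Z$, $Z'$ and all the $L_j$. Its trace is $1$ or $2$.
\end{proof}

\begin{proposition}\label{D54}
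The group $D_{54}$ has cancellation.
\end{proposition}

\begin{proof}
Let $\psi$ be an obstruction of prime order. By Lemma \ref{cond}(i), it is unramified outside $3$. All residue fields at $3$ are $\F_3$, and each component kills $-1$, so $\psi$ has order $3$. Let $M$ be the completion of the lattice at $3$, and put $\Lambda=\Z_3D_{54}$.

\vskip 5pt
\emph{Step 1: the levels $9$ and $27$.} The maximal pro-$3$ extension of $\Q$ unramified outside $3$ is the cyclotomic $\Z_3$-extension. By class field theory, a non-trivial $\psi_{\rho_\delta}$ with $\delta=9,27$ therefore corresponds to $K_{3\delta}/K_\delta$. The discriminants of $K_9,K_{27},K_{81}$ are $3^4,3^{22},3^{94}$. So the conductor exponent of $\psi_{\rho_\delta}$ would be $5$ for $\delta=9$ and $14$ for $\delta=27$. At both levels $\fc=\fp^5$. Hence $\psi_{\rho_{27}}=1$.

Let $N$ be an indecomposable summand of $M$ in which $\rho_9$ occurs. If $N$ is not projective, then $\psi_{\rho_9}$ is trivial on $1+\fp^4$ by Lemma \ref{cond}(ii) and (iii). If $N$ is projective, then Lemma \ref{cond}(iv) lets us pass to $D_{18}$, where $\fc=\fp^2$. Hence $\psi_{\rho_9}=1$.

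Write $\rho=\rho_3$. We now have $(\psi_1,\psi_\varepsilon,\psi_\rho)=(\lambda^{c_1},\lambda^{c_\varepsilon},\lambda^c)$, where $\lambda$ is a cubic character of conductor $9$ and $c_1,c_\varepsilon,c\in\{0,\pm1\}$.

\vskip 5pt
\emph{Step 2: an extra multiplier.} We claim that
\begin{equation}\label{nine}
c_1\tr_1(x)+c_\varepsilon\tr_\varepsilon(x)+c\tr_\rho(x)\equiv0\pmod9\qquad(x\in\tau_M).
\end{equation}
Put $f=(1+s)/2$. The ring $f\Lambda f$ is local, and $(\tr_1,\tr_\rho)$ maps it onto the ring of pairs in $\Z_3^2$ that are congruent modulo $3$. For a non-unit $x$ of $f\Lambda f$ lying in $\tau_M$, the congruence \eqref{nine} is just the equality $\psi(\det(1+x))=1$. If $f\tau_Mf$ is all of $f\Lambda f$, then the pairs $(3,0)$ and $(0,3)$ give $c_1=c=0$. So \eqref{nine} holds on $f\tau_Mf$ in every case. The same argument works for $1-f$, and the two off-diagonal corners have trace zero. This proves \eqref{nine}.

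By Lemma \ref{dual}, we obtain
\[
z=6c_1e_1+6c_\varepsilon e_\varepsilon+3ce_\rho\in\Lambda_M.
\]
If $c=0$, then Lemma \ref{cond}(iii), applied to $fz$ and $(1-f)z$, gives $\psi=1$. So $c\neq0$. Put $Y=e_\rho M$, which is a non-zero free $\Z_3[\zeta_3]$-module. Since $(g-1)z\in\Lambda_M$, we have
\begin{equation}\label{inclusion}
3(g-1)Y\subseteq M.
\end{equation}

\vskip 5pt
\emph{Step 3: an endomorphism over $C$.} Put $e=e_1+e_\varepsilon+e_\rho$, $N=(1-e)M$ and $V=Y/(g-1)Y$. The central element $w=2-g-g^{-1}$ satisfies $we=3e_\rho$. We will find $x\in\End_C(Y)$ with unit trace over $\Z_3[\zeta_3]$, and $\alpha\in\End_C(N)$, such that
\[
\phi=3xe_\rho+w\alpha(1-e)
\]
preserves $M$.

Suppose first that some $u\in M$ with $u=eu$ has non-zero image in $V$. Then $e_\rho u$ generates a direct summand of $Y$ over $\Z_3[\zeta_3]$, and $3e_\rho u=wu\in M$. We take $\alpha=0$ and let $x$ be a projector onto this summand.

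Otherwise $M\to V$ factors through $N$. Choose $\alpha$ by Lemma \ref{branches}, and let $x$ lift the endomorphism of $V$ that $\alpha$ induces. Given $v\in M$, choose $v'\in M$ with $(1-e)v'=\alpha(1-e)v$. Then
\[
\phi(v)-wv'=3(xe_\rho v-e_\rho v')\in3(g-1)Y,
\]
so $\phi(v)\in M$ by \eqref{inclusion}.

\vskip 5pt
\emph{Step 4: conclusion.} The map $\phi+s\phi s$ is a $G$-endomorphism of $M$. It is topologically nilpotent, because $3$ and $w$ are. So $1+\phi+s\phi s$ is an automorphism. It has $\det_1=\det_\varepsilon=1$ and
\[
\det\nolimits_\rho\equiv1+3\,(\tr x+\overline{\tr x})\not\equiv1\pmod9.
\]
Since $c\neq0$, the character $\psi$ is not trivial on $U(M)$. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

We use that cancellation passes from a group to its quotients, by inflation of lattices.

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
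Claim (i) follows from Propositions \ref{genus} and \ref{positive}. Claim (ii) follows from Proposition \ref{D54}, since $D_{18}$ is a quotient of $D_{54}$. Every remaining $n$ is divisible by $16$, $18$, $81$, $r^2$ or $9r$ for some prime $r\geq5$. So claim (iii) follows from Proposition \ref{negative}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Suppose that $G$ has cancellation. Then $D(\Z G)=0$. By the theorems of \cite{CN} and \cite{EH} stated in the introduction, $G$ is a cyclic group as in (i), a dihedral group (including $D_4=C_2\times C_2$), $A_4$, $S_4$ or $A_5$. In view of Theorem \ref{A} and Proposition \ref{negative}, it remains to show that $A_4$ and the listed cyclic groups admit no obstruction $\psi$ of prime order.

Let $G=A_4$, so that $\Q G=\Q\times\Q(\zeta_3)\times M_3(\Q)$. The last component of $\psi$ is an even character modulo $4$, hence trivial. At $2$, apply Lemma \ref{cond}(ii) and (iii) to the non-projective summands, and pass to $C_3$ for the projective ones by Lemma \ref{cond}(iv). At $3$, apply Lemma \ref{cond}(i). We find that the other two components factor through $(\Z/6)^\times$ and $(\Z[\zeta_3]/2\sqrt{-3})^\times$. Both groups are generated by global roots of unity.

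Let $G=C_p$ with $p$ an odd prime, or $G=C_{2p}$ with $p=3,5,7$. At the components $\Q(\zeta_p)$, the conductor divides $1-\zeta_p$ or $2(1-\zeta_p)$ respectively. Roots of unity and cyclotomic units generate the units modulo these ideals, so those components are trivial. The rational components are then unramified at $p$, as in Lemma \ref{odd}, and at all other primes by Lemma \ref{cond}(i).

Let $G=C_8$. The units $\zeta_8$ and $1+\sqrt2$ generate $(\Z[\zeta_8]/2)^\times$, so the faithful component is trivial. By Proposition \ref{C8}(ii), $\psi$ is an obstruction for $\Z G$. This contradicts $D(\Z C_8)=0$. The groups of order $1$, $2$ and $4$ in (i) are quotients of $C_8$.

Lastly, let $G=C_9$. The units $-1$, $\zeta_9$ and $\zeta_9+\zeta_9^{-1}$ generate the units modulo $\fc=(1-\zeta_9)^3$, so the faithful component is trivial. We treat projective and non-projective summands at $3$ as we did for $A_4$ at $2$. The other components then factor through $(\Z/3)^\times$ and $(\Z[\zeta_3]/3)^\times$, which are generated by global roots of unity.
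\end{proof}

\end{document}
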